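\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin={3cm,2cm}]{geometry}
\usepackage{amssymb,mathtools,stmaryrd,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Var}{Var}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Lp}{\mathcal{L}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\BB}{\mathscr{B}}
\newcommand{\Sig}{\mathrm{Sig}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
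\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bLam}{\boldsymbol{\Lambda}}
\newcommand{\kap}{\boldsymbol{\kappa}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\ob}[2]{\llbracket #1,#2\rrbracket}

\begin{document}

\title{A short proof of the functional equation for signature cumulants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The signature cumulant of a c\`adl\`ag semimartingale is the tensor logarithm of its conditional expected signature. Friz, Hager and Tapia characterized it by a functional equation, from which both Magnus and diamond expansions follow. Much of their proof is spent on estimating the terms of this equation one by one. We show that these estimates are not needed. The sum of the terms is a single stochastic integral against the martingale closed by the signature, and the inequalities of Doob and Burkholder--Davis--Gundy show directly that this integral is a martingale. The result is a short, self-contained proof of both forms of the equation, with jumps, under the original moment assumptions and also under weaker ones.
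\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Let $\TT=\prod_{n\ge0}(\R^d)^{\otimes n}$ be the algebra of formal tensor series over $\R^d$, and let $\TT_0$ and $\TT_1$ consist of the series with scalar part $0$ and $1$. A c\`adl\`ag semimartingale $\bX$ in $\TT_0$ has a \emph{signature} $\Sig(\bX)_{s,t}\in\TT_1$, obtained by solving $\dd\bS=\bS\,{\circ\dd}\bX$ in the sense of Marcus \cite{Mar81}, starting from $1$ at time $s$. For a continuous $\R^d$-valued process this is the series of iterated Stratonovich integrals. Given a horizon $T<\infty$, the conditional \emph{expected signature} and \emph{signature cumulant} are
\[
\bmu_t=\E_t\big(\Sig(\bX)_{t,T}\big),\qquad \kap_t=\log\bmu_t .
\]
Signature cumulants were introduced by Bonnier and Oberhauser \cite{BO20}. Their dynamics were found by Friz, Hager and Tapia \cite{FHT22}, whose main theorem reads as follows. The power series $G,H,Q$ are given in \eqref{eq:GHQ}, and the precise statement is Theorem~\ref{thm:main}.

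\begin{theorem}[Friz--Hager--Tapia]\label{thm:intro}
Under moment assumptions on $\bX$, the process $\kap$ is characterized by the equation
\begin{equation}\label{eq:H}
\begin{split}
\kap_t=\E_t\bigg\{&\int_{(t,T]}H(\ad\kap_{u-})(\dd\bX_u)+\frac12\int_t^TH(\ad\kap_{u-})(\dd\langle\bX^c\rangle_u)\\
&+\frac12\int_t^TH(\ad\kap_{u-})\circ Q(\ad\kap_{u-})(\dd\ob{\kap^c}{\kap^c}_u)\\
&+\int_t^TH(\ad\kap_{u-})\circ\big(\Id\odot G(\ad\kap_{u-})\big)(\dd\ob{\bX^c}{\kap^c}_u)\\
&+\sum_{t<u\le T}\Big(H(\ad\kap_{u-})\big(e^{\Delta\bX_u}e^{\kap_u}e^{-\kap_{u-}}-1-\Delta\bX_u\big)-\Delta\kap_u\Big)\bigg\}.
\end{split}
\end{equation}
\end{theorem}

For deterministic continuous $\bX$ this is Hausdorff's equation, which generates the Magnus expansion \cite{Hau06,Mag54}. Its commutative image contains the diamond and cumulant recursions of \cite{AGR20,LRV19,FGR22}.

The purpose of this note is to give a short proof. Put $\bS_t=\Sig(\bX)_{0,t}$ and $\bM_t=\E_t\bS_T$, so that $\bM=\bS\bmu$, and consider
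\begin{equation}\label{eq:Lambda}
\bLam=\int_{(0,\cdot]}\bS_{u-}^{-1}\,\dd\bM_u\,\bmu_{u-}^{-1}.
\end{equation}
It\^o's formula expands $\bLam$ into the terms of the functional equation, and what has to be shown is that $\bLam$ and $\int H(\ad\kap_-)(\dd\bLam)$ are true martingales. We read this off from \eqref{eq:Lambda} \emph{before} expanding. The integrator is a martingale, and the integrands are polynomials in $\bS$ and $\bM$, whose suprema have the required moments. We now describe how this relates to earlier work.\footnote{Numbered statements of \cite{FHT22} refer to the arXiv version of February 2021.}

\begin{itemize}
\item The martingale $\bS\bmu$ and its It\^o expansion are taken from \cite{FHT22}, and so is the uniqueness argument. There, however, the relation \eqref{eq:Lambda} is used only to obtain a \emph{local} martingale. The localization is removed by an induction over tensor levels (Claims 7.12 and 7.13, supported by Lemmas 7.1--7.4, 7.9 and 7.10). That induction builds a semimartingale decomposition of $\kap$ and bounds each integral, bracket and jump term in $\HH^p$. A further estimate is then made for \eqref{eq:H}. All of this is replaced here by Lemma~\ref{lem:mart}, which is the main new point. It involves no induction and no bound on the brackets or jumps of $\kap$, and it serves both forms of the equation.

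\item In \cite[Lemmas 7.5 and 7.6]{FHT22}, following \cite{KPP21}, the operator $Q$ is reached by differentiating the exponential twice and then symmetrizing. We observe that $G$ and $\frac12Q$, exactly as defined, are the first two terms of the classical Duhamel expansion of $e^{x+h}e^{-x}-1$.

\item Our argument uses only moments of the running supremum of the signature. The theorem therefore also holds for some semimartingales outside $\HH^1$ (Remark~\ref{rem:weaker}). That the hypotheses of \cite{FHT22} imply these moment bounds is a part of their Theorem 3.2. We reprove it, by a condensed form of their argument.

\item The later chapter \cite{FHT26} presents the functional equations for discrete-time processes and for continuous semimartingales, and quotes the signature bound from \cite{FHT22}. In the commutative case, Friz, Gatheral and Radoi\v{c}i\'c \cite{FGR22} derive the continuous recursion from a stochastic logarithm, and Fukasawa and Matsushita \cite{FM21} prove and extend it by means of Bell polynomials. Apart from \cite{FHT22}, we know of no proof that covers non-commutative c\`adl\`ag semimartingales.
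\end{itemize}

No result of these papers is assumed below. We rely only on It\^o's formula and on the textbook inequalities recalled in Section~\ref{sec:semi}.

\section{Preliminaries}

\subsection{The tensor algebra}
We write $x=\sum_wx^we_w$, where $w$ runs over the words in $\{1,\dots,d\}$ and $e_ve_w=e_{vw}$. The length of $w$ is $|w|$, and the \emph{level} $x^{(n)}$ collects the words of length $n$. Discarding the levels above $N\ge1$ gives the finite-dimensional algebra $\TT^N$, with subsets $\TT^N_0$ and $\TT^N_1$. Elements of $\TT_0^N$ are nilpotent. Hence $\exp$ on $\TT_0^N$, as well as $\log$ and inversion on $\TT_1^N$, are polynomial maps. All our constructions commute with truncation, and an identity in $\TT$ means the corresponding identity in every $\TT^N$.

Let $(\ad x)h=xh-hx$. Since left and right multiplications commute,
\begin{equation}\label{eq:ad}
(\ad x)^kh=\sum_{j=0}^k\binom kjx^jh(-x)^{k-j},\qquad e^{\ad x}h=e^xhe^{-x}.
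\end{equation}
For linear maps $f,g$ on the algebra, let $(f\odot g)(a\otimes b)=f(a)g(b)$, extended linearly. With the Bernoulli numbers $B_0=1$, $B_1=-\frac12,\dots$, define for $x\in\TT_0$
\begin{equation}\label{eq:GHQ}
\begin{gathered}
G(\ad x)=\sum_{k\ge0}\frac{(\ad x)^k}{(k+1)!},\qquad H(\ad x)=\sum_{k\ge0}\frac{B_k}{k!}(\ad x)^k,\\
Q(\ad x)=2\sum_{m,n\ge0}\frac{(\ad x)^n\odot(\ad x)^m}{(n+1)!\,m!\,(n+m+2)}.
\end{gathered}
\end{equation}
In $\TT^N$ the sums are finite. As $G(z)=(e^z-1)/z$ and $H(z)=z/(e^z-1)$, we have $H(\ad x)\circ G(\ad x)=\Id$.

\subsection{Semimartingales}\label{sec:semi}
We work on a filtered probability space $(\Omega,\F,(\F_t)_{0\le t\le T},\mathbb P)$ with the usual conditions, and write $\E_t=\E(\,\cdot\mid\F_t)$ and $\Lp^p=L^p(\mathbb P)$. Processes are adapted and c\`adl\`ag. We put $Z_{s,t}=Z_t-Z_s$ and $Z^*=\sup_{t\le T}|Z_t|$. The continuous local martingale part of $Z$ is $Z^c$, and $\Var(A)$ is the total variation of $A$ on $[0,T]$. Brackets start from zero, and an integral without limits is taken over $(0,\cdot\,]$.

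For $1\le p<\infty$, a real semimartingale belongs to $\HH^p$ if it can be written as $L+A$, with $L$ a local martingale, $A$ of finite variation, $L_0=A_0=0$, and $[L]_T^{1/2}+\Var(A)\in\Lp^p$. We use the following standard facts; see \cite[Theorems I.20, IV.48, V.3 and II.25]{Pro05}.

\begin{enumerate}
\item[(a)] \emph{Doob.} If $p>1$ and $M$ is a martingale with $M_T\in\Lp^p$, then $M^*\in\Lp^p$.

\item[(b)] \emph{Burkholder--Davis--Gundy.} For $p\ge1$ and a local martingale $L$ with $L_0=0$, one has $L^*\in\Lp^p$ if and only if $[L]_T^{1/2}\in\Lp^p$. Consequently $Z^*$ and $[Z]_T^{1/2}$ lie in $\Lp^p$ for every $Z\in\HH^p$, and a local martingale in $\HH^1$ is a martingale.

\item[(c)] \emph{\'Emery.} If $F^*\in\Lp^p$ ($p=\infty$ is allowed), $Z\in\HH^q$ and $1/r=1/p+1/q\le1$, then $\int F_-\,\dd Z\in\HH^r$. This is H\"older's inequality applied to
\[
\textstyle[\int F_-\,\dd L]_T^{1/2}+\Var(\int F_-\,\dd A)\le F^*\big([L]_T^{1/2}+\Var(A)\big).
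\]

\item[(d)] \emph{Kunita--Watanabe and Cauchy--Schwarz.} For semimartingales $Z_1,\dots,Z_k$ with $k\ge2$,
\[
\Var\langle Z_1^c,Z_2^c\rangle\le[Z_1]_T^{1/2}[Z_2]_T^{1/2},\qquad
\sum_{0<u\le T}\prod_{i=1}^k|\Delta Z_{i,u}|\le\prod_{i=1}^k[Z_i]_T^{1/2}.
\]
In the second bound, the factors with $i\ge3$ are estimated by $|\Delta Z_{i,u}|\le[Z_i]_T^{1/2}$.
\end{enumerate}

For tensor-valued processes, martingale and integrability properties are meant coordinatewise. The outer and inner brackets are
\[
\ob\bU\bV=\sum_{v,w}[\bU^v,\bV^w]\,e_v\otimes e_w,\qquad[\bU,\bV]=\sum_{v,w}[\bU^v,\bV^w]\,e_ve_w,
\]
and $\langle\bX^c\rangle=[\bX^c,\bX^c]$. For a process $F$ of linear maps, $\int F_-(\dd\bZ)=\sum_w\int F_-(e_w)\,\dd\bZ^w$, and likewise for integrals against outer brackets. The scalar product rule, applied to each coordinate, gives $\dd(\bU\bV)=\dd\bU\,\bV_-+\bU_-\,\dd\bV+\dd[\bU,\bV]$.

The integrability classes of \cite{FHT22}, described in coordinates, are
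\begin{align*}
\HH^{1,N}&=\{\bX\text{ in }\TT_0^N:\ \bX^w\in\HH^{N/|w|}\text{ for }1\le|w|\le N\},\\
\HH^{\infty-}&=\{\bX\text{ in }\TT_0:\ \bX^w\in\HH^p\text{ for all }w\text{ and all }1\le p<\infty\}.
\end{align*}
Every truncation of a process in $\HH^{\infty-}$ lies in the corresponding $\HH^{1,N}$. The exponents are matched to H\"older's inequality, which we always use in the form
\begin{equation}\label{eq:holder}
\Lp^{N/m}\cdot\Lp^{N/n}\subset\Lp^{N/(m+n)}\subset\Lp^1\qquad(m+n\le N,\quad N/0=\infty).
\end{equation}

\subsection{Generalized signatures}
For a semimartingale $\bX$ in $\TT_0^N$ set
\begin{equation}\label{eq:Y}
\bY_t=\bX_{0,t}+\frac12\langle\bX^c\rangle_t+\sum_{0<u\le t}\big(e^{\Delta\bX_u}-1-\Delta\bX_u\big).
\end{equation}
The sum converges absolutely by (d). Note that $\bY^c=\bX^c$ and $\Delta\bY=e^{\Delta\bX}-1$. The Marcus equation that defines the signature is, in It\^o form,
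\begin{equation}\label{eq:sig}
\Sig(\bX)_{s,t}=1+\int_{(s,t]}\Sig(\bX)_{s,u-}\,\dd\bY_u,\qquad t\ge s.
\end{equation}
Since $\bY$ has no scalar part, each level of the solution is determined by the lower ones, so there is exactly one solution. Write $\bS=\Sig(\bX)_{0,\cdot}$. Then $t\mapsto\bS_s^{-1}\bS_t$ solves \eqref{eq:sig}, which gives Chen's relation $\Sig(\bX)_{s,t}=\bS_s^{-1}\bS_t$.

\section{Expected signatures and signature cumulants}

Our working assumption on a semimartingale $\bX$ in $\TT_0^N$ is
\begin{equation}\label{eq:hyp}
(\bS^w)^*\in\Lp^{N/|w|}\qquad\text{for }1\le|w|\le N.
\end{equation}
Under this assumption, $\bM$ denotes the c\`adl\`ag martingale $\bM_t=\E_t\bS_T$.

\begin{lemma}\label{lem:def}
Assume \eqref{eq:hyp}. Then $\bmu_t=\E_t\Sig(\bX)_{t,T}$ and $\kap_t=\log\bmu_t$ are well defined and integrable, and
\begin{equation}\label{eq:factor}
\bmu_t=\bS_t^{-1}\bM_t .
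\end{equation}
In the versions given by \eqref{eq:factor}, $\bmu$ and $\kap$ are semimartingales, and $\kap_T=0$.
\end{lemma}

\begin{proof}
The random elements $\xi$ of $\TT^N$ with $\xi^w\in\Lp^{N/|w|}$ for all $w$ form an algebra, by \eqref{eq:holder}, which is stable under $\E_t$. It contains $\bS_t$ and $\bS_T$, hence also $\bS_t^{-1}$, $\Sig(\bX)_{t,T}=\bS_t^{-1}\bS_T$, $\bmu_t$ and $\kap_t$. Each product of coordinates occurring in $\bS_t^{-1}\bS_T$ is integrable, so $\bS_t^{-1}$ may be taken out of $\E_t$. This gives \eqref{eq:factor}. Thus $\bmu$ and $\kap$ are polynomials in the semimartingales $\bS$ and $\bM$, and $\bmu_T=1$.
\end{proof}

The following criterion is proved in Section~\ref{sec:proofmom}.

\begin{theorem}\label{thm:mom}
If $\bX\in\HH^{1,N}$, then $\bS^w\in\HH^{N/|w|}$ for $1\le|w|\le N$. In particular, \eqref{eq:hyp} holds.
\end{theorem}

\begin{remark}\label{rem:weaker}
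Condition \eqref{eq:hyp} is strictly weaker than $\bX\in\HH^{1,N}$. Let $\bX_t=\sin(\eta t)e_1$, with $\eta$ an $\F_0$-measurable random variable that is not integrable. Then $\bS=e^{\bX}$ is bounded. But $\sin(\eta t)$ is predictable with finite, non-integrable variation. It is not in $\HH^1$, because it would then be the compensator of a process of integrable variation.
\end{remark}

\section{Main results}

\subsection{Functional equation for signature cumulants}
Besides \eqref{eq:H}, we consider the equation
\begin{equation}\label{eq:G}
\begin{split}
0=\E_t\bigg\{&\bX_{t,T}+\frac12\langle\bX^c\rangle_{t,T}+\int_{(t,T]}G(\ad\kap_{u-})(\dd\kap_u)+\frac12\int_t^TQ(\ad\kap_{u-})(\dd\ob{\kap^c}{\kap^c}_u)\\
&+\int_t^T\big(\Id\odot G(\ad\kap_{u-})\big)(\dd\ob{\bX^c}{\kap^c}_u)\\
&+\sum_{t<u\le T}\Big(e^{\Delta\bX_u}e^{\kap_u}e^{-\kap_{u-}}-1-\Delta\bX_u-G(\ad\kap_{u-})(\Delta\kap_u)\Big)\bigg\}.
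\end{split}
\end{equation}
The expressions in braces make sense with any semimartingale in $\TT_0$ in place of $\kap$. Indeed, the summands of the jump sums vanish to second order in the jumps, by \eqref{eq:taylor} below. A \emph{solution} of \eqref{eq:G} or \eqref{eq:H} is a semimartingale in $\TT_0$ (or $\TT_0^N$), zero at time $T$, such that for every $t\in[0,T]$ the expression in braces is integrable and the equation holds almost surely. The terminal condition is automatic in \eqref{eq:H}. In \eqref{eq:G} it is needed, and it is also used in \cite{FHT22}: for $\bX=0$, every constant satisfies that equation.

\begin{theorem}\label{thm:main}
If $\bX\in\HH^{\infty-}$, then the signature cumulant $\kap$ is the unique solution of \eqref{eq:G}, and also the unique solution of \eqref{eq:H}, up to indistinguishability. The same holds in $\TT^N$ for the truncated signature cumulant if $\bX\in\HH^{1,N}$, and more generally if $\bX$ is a semimartingale in $\TT_0^N$ that satisfies \eqref{eq:hyp}.
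\end{theorem}

\begin{proof}
By truncation and Theorem~\ref{thm:mom}, it suffices to work in $\TT^N$ under \eqref{eq:hyp}. That $\kap$ solves both equations is shown in Section~\ref{sec:proofmain}. Here we prove uniqueness.

Insert a semimartingale $\bZ$ with $\bZ_T=0$ in the braces, and look at level $n$. Neither $\bX$ nor $\bZ$ has a scalar part. So higher levels of $\bZ$ do not appear, and $\bZ^{(n)}$ appears only in terms where it is the sole factor. In either jump sum these terms are $\bZ^{(n)}_u-\bZ^{(n)}_{u-}-\Delta\bZ^{(n)}_u=0$. The only other one is $\int_{(t,T]}\dd\bZ^{(n)}=-\bZ^{(n)}_t$ in \eqref{eq:G}. Thus, at level $n$, both equations take the form
\[
\bZ^{(n)}_t=\E_t\big\{\text{an expression in }\bX,\bZ^{(1)},\dots,\bZ^{(n-1)}\big\},
\]
where for \eqref{eq:G} we have moved the $\F_t$-measurable term $\bZ^{(n)}_t$ to the left. If a solution $\bZ$ is indistinguishable from $\kap$ below level $n$, subtracting the equations for $\bZ$ and $\kap$ gives $\bZ^{(n)}_t=\kap^{(n)}_t$ almost surely for each $t$. Right-continuity and induction on $n$ finish the argument.
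\end{proof}

\subsection{Recursive formulas}
The recursions in \cite[Corollaries 4.2 and 4.3]{FHT22} are the level-$n$ projections of \eqref{eq:G} and \eqref{eq:H}, with the expectation distributed over the terms. The next statement justifies this distribution. It is a complement, which the proof of Theorem~\ref{thm:main} does not use.

\begin{proposition}\label{prop:terms}
If $\bX\in\HH^{1,N}$, then each term inside the braces of \eqref{eq:G} and \eqref{eq:H} is integrable.
\end{proposition}

The proof is in Section~\ref{sec:proofterms}.

\section{Proofs}

Throughout this section $N$ is fixed and we work in $\TT^N$.

\subsection{Proof of Theorem \ref{thm:mom}}\label{sec:proofmom}
By \eqref{eq:Y}, $\bY^w-\bX^w$ is a linear combination of processes $\langle\bX^{v_1,c},\bX^{v_2,c}\rangle$ and $\sum\Delta\bX^{v_1}\cdots\Delta\bX^{v_k}$, one for each splitting $w=v_1\cdots v_k$ into $k\ge2$ non-empty words. By (d), each has variation at most $\prod_i[\bX^{v_i}]_T^{1/2}$, which is in $\Lp^{N/|w|}$ by (b) and \eqref{eq:holder}. Hence $\bY^w\in\HH^{N/|w|}$. Now $\bS^\emptyset=1$ and
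\[
\bS^w=\sum_{w=vv',\ v'\ne\emptyset}\int\bS^v_-\,\dd\bY^{v'}\qquad(w\neq\emptyset),
\]
so the claim follows from (b) and (c) by induction on $|w|$.\qed

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proofmain}
We assume \eqref{eq:hyp}. The first of our two lemmas contains all the integrability we need.

Let $\BB$ be the set of processes $\bU$ in $\TT^N$ whose scalar part is a deterministic constant and which satisfy
\[
(\bU^w)^*\in\Lp^{N/|w|}\qquad\text{for }1\le|w|<N.
\]
Nothing is required at level $N$, where Doob's inequality is not available. By \eqref{eq:holder}, $\BB$ is an algebra. Hence it contains the inverse and the logarithm of each of its $\TT_1^N$-valued elements.

\begin{lemma}\label{lem:mart}
The processes $\bS^{-1}$, $\bmu^{-1}$ and $\kap$ belong to $\BB$. For all $\bU,\bV\in\BB$, the integral $\int\bU_-\,\dd\bM\,\bV_-$ is a martingale.
\end{lemma}

\begin{proof}
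For $1\le|v|<N$ we have $\bM^v_T\in\Lp^{N/|v|}$ with $N/|v|>1$. So (a) and (b) give
\begin{equation}\label{eq:M}
(\bM^v)^*\in\Lp^{N/|v|},\qquad\bM^v-\bM^v_0\in\HH^{N/|v|}.
\end{equation}
Thus $\bM\in\BB$. Also $\bS\in\BB$, by \eqref{eq:hyp}, and the first assertion follows from \eqref{eq:factor}.

As $\bM^\emptyset=1$, the $w$-coordinate of the integral is the sum of the local martingales
\[
\int\bU_-^{w_1}\bV_-^{w_2}\,\dd\bM^v,\qquad w=w_1vw_2,\quad v\ne\emptyset.
\]
If $v=w$, this is a constant multiple of the martingale $\bM^w-\bM^w_0$. Otherwise $v$, $w_1$ and $w_2$ all have length less than $N$. Then $(\bU^{w_1}\bV^{w_2})^*\in\Lp^{N/(|w|-|v|)}$, and \eqref{eq:M} and (c) put the integral in $\HH^{N/|w|}\subset\HH^1$. By (b), it is a martingale.
\end{proof}

The second lemma is It\^o's formula for $\bmu=e^{\kap}$. From here on, $G_-$, $H_-$ and $Q_-$ stand for the operators \eqref{eq:GHQ} at $x=\kap_{u-}$.

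\begin{lemma}\label{lem:ito}
The stochastic logarithm $\bK=\int\dd\bmu\,\bmu_-^{-1}$ is given by
\[
\bK=\int G_-(\dd\kap)+\frac12\int Q_-(\dd\ob{\kap^c}{\kap^c})+\sum\big(e^{\kap}e^{-\kap_-}-1-G_-(\Delta\kap)\big).
\]
\end{lemma}

\begin{proof}
For $x,h\in\TT_0^N$ put $\Phi(s)=e^{s(x+h)}e^{-sx}$ and $h_s=e^{s\ad x}h$. By \eqref{eq:ad}, $\Phi'(s)=e^{s(x+h)}he^{-sx}=\Phi(s)h_s$. Iterating the integral form of this equation gives, as $h\to0$,
\begin{equation}\label{eq:taylor}
\begin{split}
e^{x+h}e^{-x}&=1+\int_0^1h_s\,\dd s+\int_0^1\!\!\int_0^sh_rh_s\,\dd r\,\dd s+O(|h|^3)\\
&=1+G(\ad x)(h)+\frac12Q(\ad x)(h\otimes h)+O(|h|^3).
\end{split}
\end{equation}
The second line follows from
\[
\int_0^1\frac{s^k}{k!}\,\dd s=\frac1{(k+1)!},\qquad\int_0^1\!\!\int_0^s\frac{r^n}{n!}\frac{s^m}{m!}\,\dd r\,\dd s=\frac1{(n+1)!\,m!\,(n+m+2)}.
\]
So the derivative of $\exp$ at $x$ is $h\mapsto G(\ad x)(h)e^x$, and its Hessian is the symmetric part of $(h,h')\mapsto Q(\ad x)(h\otimes h')e^x$. In It\^o's formula \cite[Theorem II.33]{Pro05} the Hessian is paired with the symmetric matrix $\langle\kap^{v,c},\kap^{w,c}\rangle$, so there is no need to symmetrize. We obtain
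\[
\bmu-\bmu_0=\int G_-(\dd\kap)\bmu_-+\frac12\int Q_-(\dd\ob{\kap^c}{\kap^c})\bmu_-+\sum\big(\Delta\bmu-G_-(\Delta\kap)\bmu_-\big).
\]
It remains to integrate $\bmu_-^{-1}$, acting on the right, against both sides.
\end{proof}

\begin{proof}[Proof that $\kap$ solves \eqref{eq:G} and \eqref{eq:H}]
We have $\bM=\bS\bmu$, with $\dd\bS=\bS_-\,\dd\bY$ and $\dd\bmu=\dd\bK\,\bmu_-$. The product rule gives
\[
\dd\bM=\bS_-\big(\dd\bY+\dd\bK+\dd[\bY,\bK]\big)\bmu_-,
\]
which is a non-commutative form of Yor's formula \cite{Yor76} for a product of stochastic exponentials. Therefore
\begin{equation}\label{eq:yor}
\bLam=\int\bS_-^{-1}\,\dd\bM\,\bmu_-^{-1}=\bY+\bK+[\bY,\bK].
\end{equation}
Put $a=e^{\Delta\bX}$ and $b=e^{\kap}e^{-\kap_-}$, so that $\Delta\bY=a-1$ and $\Delta\bK=b-1$. Since $\bY^c=\bX^c$ and $\bK^c=\int G_-(\dd\kap^c)$,
\[
[\bY,\bK]=\int(\Id\odot G_-)(\dd\ob{\bX^c}{\kap^c})+\sum(a-1)(b-1).
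\]
Insert this, \eqref{eq:Y} and Lemma~\ref{lem:ito} into \eqref{eq:yor}. The summands of the three jump sums add up to
\[
(a-1-\Delta\bX)+\big(b-1-G_-(\Delta\kap)\big)+(a-1)(b-1)=ab-1-\Delta\bX-G_-(\Delta\kap).
\]
Hence the expression in braces in \eqref{eq:G} is exactly $\bLam_{t,T}$. By Lemma~\ref{lem:mart}, $\bLam$ is a martingale. So $\bLam_{t,T}$ is integrable and $\E_t\bLam_{t,T}=0$, which is \eqref{eq:G}.

Next let $\widetilde\bLam=\int H_-(\dd\bLam)$. By \eqref{eq:ad}, this is a finite linear combination of the integrals
\[
\int\kap_-^i\bS_-^{-1}\,\dd\bM\,\bmu_-^{-1}\kap_-^j,\qquad i,j\ge0,
\]
and so it is a martingale, again by Lemma~\ref{lem:mart}. Apply $H_-$ to each term of $\dd\bLam$ as displayed in \eqref{eq:G}, and use $H_-\circ G_-=\Id$. The integral against $\kap$ becomes $\kap_T-\kap_t=-\kap_t$, and the other terms become those of \eqref{eq:H}. Thus the expression in braces in \eqref{eq:H} equals $\widetilde\bLam_{t,T}+\kap_t$. It is integrable by Lemma~\ref{lem:def}, and its conditional expectation is $\kap_t$. This is \eqref{eq:H}, and Theorem~\ref{thm:main} is proved.
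\end{proof}

\subsection{Proof of Proposition \ref{prop:terms}}\label{sec:proofterms}
Say that a real semimartingale $Z$ has \emph{order} $n\in\{1,\dots,N\}$ if $Z_0\in\Lp^{N/n}$ and $Z-Z_0\in\HH^{N/n}$. By the product rule and (b)--(d), orders add under multiplication, as long as their sum is at most $N$. For $1\le|w|<N$, both $\bS^w$ and $\bM^w$ have order $|w|$, by Theorem~\ref{thm:mom} and \eqref{eq:M}. Hence so does the $w$-coordinate of $\kap=\log(\bS^{-1}\bM)$.

In \eqref{eq:G}, split off the integrable term $\int_{(t,T]}\dd\kap=-\kap_t$ from the integral against $\kap$. In the jump sums, substitute $\kap=\kap_-+\Delta\kap$; by \eqref{eq:taylor}, only monomials with at least two jump factors survive. The $w$-coordinate of each remaining term of \eqref{eq:G} or \eqref{eq:H} is then a linear combination of increments of
\[
\int P_-\,\dd Z_1,\qquad\int P_-\,\dd\langle Z_1^c,Z_2^c\rangle,\qquad\sum P_-\,\Delta Z_1\cdots\Delta Z_k\quad(k\ge2).
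\]
Here $P$ is a monomial in the coordinates of $\kap$, each $Z_i$ is a coordinate of $\bX$ or $\kap$, and the lengths of all the words involved add up to $|w|$. A coordinate of $\kap$ never occurs as the only factor, so level $N$ of $\kap$ does not occur. By (b)--(d) and \eqref{eq:holder}, these processes belong to $\HH^{N/|w|}\subset\HH^1$.\qed

\end{document}
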